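\documentclass{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{C}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{On the Surface Diffusion Flow with Triple and Higher Junctions:\\ Well-posedness for $C^1$ Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

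\begin{document}
\maketitle

\begin{abstract}
We prove short time existence, geometric uniqueness and smoothing for clusters of hypersurfaces that move by surface diffusion with the junction conditions of Garcke and Novick-Cohen. The dimension and the number of phases are arbitrary. Besides triple junctions we admit simplicial junctions of every order, in particular quadruple points in $\R^3$. The initial cluster only has to be of class $C^1$ and to satisfy Young's law, and small Lipschitz perturbations of such clusters are also allowed. The proof is based on $C^{1,\alpha}$-estimates on polyhedral cones and a fixed point argument in scale invariant H\"older spaces.
\end{abstract}

\section{Introduction}

The surface diffusion flow
\begin{equation}\label{sdf}
V=-\Delta_\Gamma H
\end{equation}
goes back to Mullins' model \cite{Mu} for mass transport along the surface of a heated solid. Here $V$ is the normal velocity, $H$ the mean curvature and $\Delta_\Gamma$ the Laplace-Beltrami operator. For closed curves and hypersurfaces, short time existence is due to Elliott and Garcke \cite{EG} and to Escher, Mayer and Simonett \cite{EMS}.

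We study partitions of $\R^{n+1}$ into phases $\Omega_1,\dots,\Omega_m$. The interface $\Gamma_{ij}$ of two phases has a surface tension $\gamma_{ij}>0$ and moves by \eqref{sdf}. On a triple junction $\Gamma_{ijk}$ we impose the conditions of Garcke and Novick-Cohen \cite{GNC}:
\begin{gather}
\Gamma_{ijk}\subset\partial\Gamma_{ij}\cap\partial\Gamma_{jk}\cap\partial\Gamma_{ki},\tag{CC}\\
\gamma_{ij}N_{ij}+\gamma_{jk}N_{jk}+\gamma_{ki}N_{ki}=0,\tag{AC}\\
\gamma_{ij}H_{ij}+\gamma_{jk}H_{jk}+\gamma_{ki}H_{ki}=0,\tag{CCP}\\
\nabla H_{ij}\cdot\nu_{ij}=\nabla H_{jk}\cdot\nu_{jk}=\nabla H_{ki}\cdot\nu_{ki}.\tag{FB}
\end{gather}
The unit normal $N_{ij}$ points into $\Omega_i$, $\nu_{ij}$ is the outer conormal, and $H_{ij}N_{ij}$ is the mean curvature vector. Condition (AC) is Young's law. Up to $n+2$ phases may meet at a point, in the pattern of the normal cones of a simplex. For $n=2$ and equal tensions the local models are the plane, the $Y$-cone and the tetrahedral cone, which are the three models for soap bubbles in Taylor's theorem \cite{Ta}. In short, our result is the following.

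\begin{theorem}[Well-posedness of the surface diffusion flow of clusters]\ \\
Let $\Gamma_0\subset\R^{n+1}$ be a compact cluster of class $C^1$, with simplicial junctions of any order, that satisfies {\rm(AC)}. Then for a short time there is a classical solution $\Gamma(t)$ of \eqref{sdf}, {\rm(CC), (AC), (CCP), (FB)} with $\Gamma(t)\to\Gamma_0$ in $C^1$ as $t\to0$. It is unique as a family of sets. For $t>0$ the interfaces are $C^\infty$ up to the points where exactly three phases meet, and the interfaces and their mean curvatures are $C^{1,\alpha}$ up to all junctions. The existence time is uniform under small Lipschitz deformations of $\Gamma_0$, which need not preserve {\rm(AC)}.
\end{theorem}

The closest earlier result is that of Garcke and G\"o\ss wein \cite{GG1}. They treat three hypersurfaces with one triple junction. Their initial data are of class $C^{4+\alpha}$, lie close to a reference cluster of class $C^{5+\alpha}$, and satisfy (AC), (CCP), (FB) and a compatibility condition of fourth order. They obtain uniqueness within one parametrization and leave geometric uniqueness open. In \cite{GG2} they prove smoothing and stability near double bubbles. We answer the uniqueness question, lower the regularity to the scale invariant level, remove all compatibility conditions except (AC), and admit higher junctions.

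Without junctions, graphs with small Lipschitz constant were treated by Koch and Lamm \cite{KL}. Rough data with a contact angle were studied by Abels and Butz \cite{AB} for curves and by Giga and Katayama \cite{GK} for graphs over a half space. Our time weighted norms are of the kind used in \cite{GK}. For mean curvature flow, the existence theorems of Depner, Garcke and Kohsaka \cite{DGK} and of Schulze and White \cite{SW} exclude higher junctions. Hensel and Laux \cite{HL} point out that, for that flow, short time existence of regular solutions with quadruple points had not been established. We know of no earlier result of this type for \eqref{sdf} either. We do not treat non-simplicial junctions, nor initial angles far from those of Young's law.

At a quadruple point the linearized problem has solutions that are not $C^2$, so a theory in $C^{4+\alpha}$ is not available. We therefore work with the position and the mean curvature as separate unknowns, both in $C^{1,\alpha}$. This space brings its own difficulty: boundary data must satisfy compatibility conditions wherever triple junctions meet. We write (AC) and (FB) in a form for which these conditions hold automatically.

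Section \ref{S2} introduces clusters and function spaces. Section \ref{S3} contains the precise results and the parametrization, and Section \ref{S4} the linearization. In Section \ref{S5} we solve the linear problem, starting from weak solutions on cones. In Section \ref{S6} we prove existence, uniqueness and smoothing for the non-linear problem.

\section{Preliminaries}\label{S2}

\subsection{Notation}

We fix $n\ge1$, $m\ge2$ and $\gamma_{ij}=\gamma_{ji}>0$. For $f:\R^{n+1}\to\R^m$ we write $f_{ij}=f_i-f_j$ and $I(x)=\{i: f_i(x)=\max_kf_k(x)\}$. The symbol $\nabla$ denotes the full gradient for functions on $\R^{n+1}$ and the surface gradient for functions on a hypersurface.

\begin{definition}[Clusters]\ \\
A $C^1$-map $f:\R^{n+1}\to\R^m$ that is constant outside a ball is a \emph{defining function} if, for every $x$, the vectors $\nabla f_i(x)$, $i\in I(x)$, are affinely independent. Its \emph{cluster} $\Gamma$ has the phases $\Omega_i=\{x: i\in I(x)\}$, the faces $\Gamma_{ij}=\Omega_i\cap\Omega_j$, the junctions $\Gamma_{ijk}=\Omega_i\cap\Omega_j\cap\Omega_k$ and the strata $\{x:I(x)=I\}$.
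\end{definition}

We also write $\Gamma$ for the union of the faces. An identity $\Phi(\Gamma)=\Gamma'$ always means $\Phi(\Omega_i)=\Omega_i'$ for all $i$. We have $N_{ij}=\nabla f_{ij}/|\nabla f_{ij}|$, and (CC) is part of the definition.

Affinely independent vectors $p_i$, $i\in I$, define in the same way, through $f_i(x)=p_i\cdot x$, a \emph{cone} $\K$ with faces $\K_{ij}$. Its \emph{spine} $Z$ is the subspace on which all $f_i$ agree. In the coordinates $y_k=f_i-f_k$, the $i$-th phase and the faces $\K_{ij}$ are products of an orthant with $Z$. Now let $f$ be a defining function, $I=I(x_0)$, and let $p_i$ be close to $\nabla f_i(x_0)$. With the orthogonal projection $\pi_Z$, the equations
\begin{equation}\label{chart}
(p_i-p_j)\cdot\kappa(x)=f_{ij}(x)\quad(i,j\in I),\qquad \pi_Z\kappa(x)=\pi_Z(x-x_0)
\end{equation}
define a chart $\kappa$ near $x_0$ which maps $\Gamma$ to $\K$.

A function on $\Gamma$ is a family $w=(w_{ij})$ of functions on the closed faces, and norms are maxima over the faces. We call $w$ \emph{admissible} if $w_{ji}=-w_{ij}$ and $w_{ij}+w_{jk}+w_{ki}=0$ on each $\Gamma_{ijk}$. For symmetric families we write $b\equiv b'$ if $b-b'$ is single valued, that is, $(b-b')_{ij}=(b-b')_{jk}$ on each $\Gamma_{ijk}$. We often omit the indices $ij$. Since $\nabla f_{ij}+\nabla f_{jk}+\nabla f_{ki}=0$ is, up to a factor, the only linear relation between these three vectors,
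\begin{equation}\label{young}
\text{(AC)}\iff\log\big(|\nabla f_{ij}|/\gamma_{ij}\big)\equiv0 .
\end{equation}
In that case the $\gamma_{ij}$, $i,j\in I(x)$, are the edge lengths of a non-degenerate simplex. We call index sets with this property \emph{Euclidean}.

For a $C^1$-map $\psi:\R^{n+1}\to\R^m$ we put
\[
(\B_f\psi)_{ij}=\frac{\nabla\psi_{ij}\cdot\nabla f_{ij}}{|\nabla f_{ij}|^2}\qquad\text{on }\Gamma_{ij}.
\]

\begin{lemma}[Junction identities]\label{junction}\
\begin{itemize}
\item[i.)] At a point of $\Gamma_{ijk}$ let $a_1,a_2,a_3$ be the values of $\B_f\psi$, and $b_1,b_2,b_3$ those of $\partial_\nu\psi/|\nabla f|$, for the pairs $ij,jk,ki$. Then $(b_1-b_3,b_2-b_3)$ is the image of $(a_1-a_3,a_2-a_3)$ under an invertible linear map that depends only on $\nabla f_{ij}$ and $\nabla f_{jk}$.
\item[ii.)] If $\psi_{ij}=0$ on $\Gamma_{ij}$ for all $i,j$, then $\nabla\psi_{ij}=(\B_f\psi)_{ij}\nabla f_{ij}$ on $\Gamma_{ij}$, and $\B_f\psi\equiv0$.
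\end{itemize}
\end{lemma}
\begin{proof}
Identify the normal plane of $\Gamma_{ijk}$ with $\mathbb C$ so that $\nu=\ii N$ for the three pairs, and let $e_1,e_2,e_3$ be $\nabla f_{ij},\nabla f_{jk},\nabla f_{ki}$. The gradients of $\psi_{ij},\psi_{jk},\psi_{ki}$ project to $(a_l+\ii b_l)e_l$. These vectors add up to zero, and so do the $e_l$. Hence
\[
(a_1-a_3)e_1+(a_2-a_3)e_2=-\ii\big((b_1-b_3)e_1+(b_2-b_3)e_2\big).
\]
As $e_1,e_2$ is a real basis, this proves i.). In ii.) the tangential derivatives of $\psi_{ij}$ vanish, so $b_1=b_2=b_3=0$.
\end{proof}

Thus, modulo single valued functions, $\B_f\psi$ depends only, and locally, on $w_{ij}=\psi_{ij}|_{\Gamma_{ij}}$. If (AC) holds, then $\B_f\psi\equiv0$ says that $w/\gamma$ satisfies (FB).

We say that $\Gamma_l\to\Gamma$ \emph{in $C^1$} if $\Gamma_l=\Theta_l(\Gamma)$ for $C^1$-diffeomorphisms with $\|\Theta_l-\id\|_{C^1(\R^{n+1})}\to0$.

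\begin{lemma}[Perturbation of clusters]\label{perturb}\ \\
Let $f$ be a defining function and let $f^l\to f$ in $C^1$, all maps being constant outside one ball. Then $f^l$ is a defining function for large $l$, and its cluster converges to that of $f$ in $C^1$.
\end{lemma}
\begin{proof}
The first claim follows by compactness. Choose finitely many charts $\kappa_a$ for $f$ as in \eqref{chart}, and let $\kappa_a^l$ be the same charts with $f^l$ in place of $f$. Choose smooth cut-off functions $0\le\chi_a\le1$ in the chart domains such that the sets $\{\chi_a=1\}$ cover a neighborhood of $\Gamma$. Start with $\Theta=\id$ and, for one $a$ after the other, replace $\Theta$ on $\supp\chi_a$ by
\[
\kappa_a^{-1}\big((1-\chi_a)\,\kappa_a\circ\Theta+\chi_a\kappa_a^l\big).
\]
The resulting map tends to $\id$ in $C^1$ as $l\to\infty$. The phases of a cone are convex. So the implication $x\in\Omega_i(f^l)\Rightarrow\Theta(x)\in\Omega_i(f)$ is preserved in each step, and it becomes true where $\chi_a(x)=1$. Away from $\Gamma$ it is clear for large $l$. Phases cover $\R^{n+1}$, are the closures of their interiors, and no phase meets the interior of another. Hence the inclusions $\Theta(\Omega_i(f^l))\subset\Omega_i(f)$ are equalities.
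\end{proof}

\subsection{Function Spaces}

Let $0<\alpha\le1/4$. For a length $\rho>0$ we use the norms
\[
|w|_{0,\rho}=\|w\|_\infty,\qquad |w|_{\alpha,\rho}=\|w\|_\infty+\rho^\alpha[w]_\alpha,\qquad |w|_{1+\alpha,\rho}=\|w\|_\infty+\rho|\nabla w|_{\alpha,\rho}
\]
on $C^0$, $C^\alpha$ and $C^{1,\alpha}$. For $k\in\{0,\alpha,1+\alpha\}$ they satisfy
\begin{equation}\label{mono}
|w|_{k,\rho}\le|w|_{k,\rho'}\le(\rho'/\rho)^k|w|_{k,\rho}\qquad\text{for }\rho\le\rho'.
\end{equation}
Let $T\le1$. We abbreviate $R=t^{1/4}$, $\rho=\tau^{1/4}$, and let $\X^k_e$ be the space of time dependent functions with finite norm
\[
\|w\|_{k,e}=\sup_{0<t\le T}R^{-e}|w(t)|_{k,R}+\sup_{0<\tau\le t\le T-\tau}R^{5/2}\rho^{-e-5/2}\,|w(t+\tau)-w(t)|_{k,\rho}.
\]
The number $e\in\{-2,-1,0,1\}$ is the degree of homogeneity of $w$ under parabolic scaling.

\begin{lemma}[Products, compositions and integrals]\label{calc}\ \\
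The following statements hold with constants independent of $T$.
\begin{itemize}
\item[i.)] $\X_e^k\subset\X^{k'}_{e'}$ for $k'\le k$ and $e'\le e$, and $\nabla:\X^{1+\alpha}_e\to\X^\alpha_{e-1}$ is bounded.
\item[ii.)] Multiplication $\X^\alpha_0\times\X^k_e\to\X^k_e$ is bounded for $k\le\alpha$ and $e\le0$. Composition with a smooth function is a smooth map on $\X^\alpha_0$, and its derivatives are bounded on bounded sets.
\item[iii.)] The Young integral $(a,Y)\mapsto\int_0^ta\,dY$ is bounded from $\X_0^0\times\X^0_1$ to $\X^0_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part i.) follows from the definition, and the product estimate from \eqref{mono} and $\rho\le R$. For a smooth function $Q$ we write the time difference of $Q(a)$ as an average of $Q'$ times the time difference of $a$. This shows that composition is bounded on bounded sets, and Taylor's formula gives its smoothness. For iii.) we use Young's inequality \cite{Yo}: if $r+r'>1$, then $|\int_t^{t+\tau}(a-a(t))\,dY|\le C[a]_r[Y]_{r'}\tau^{r+r'}$. With $r=5/8$ and $r'=7/8$ it gives
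\[
\Big|\int_t^{t+\tau}a\,dY\Big|\le C\,t^{-5/8}\tau^{7/8}\|a\|_{0,0}\|Y\|_{0,1}\qquad(\tau\le t).
\]
Summation over dyadic intervals gives the bound of order $t^{1/4}$ on $(0,t)$.
\end{proof}

\section{Solution Concept, Main Results, Parametrization}\label{S3}

\begin{definition}[Classical solution]\ \\
A family of clusters $\Gamma(t)$, $t\in\mathcal J$, is a \emph{classical solution with exponent $\alpha>0$} if it has defining functions $f(\cdot,t)$ with $f\in C^1(\R^{n+1}\times\mathcal J)$ such that:
\begin{itemize}
\item[i.)] The faces are $C^4$ away from the junctions. On compact subintervals of $\mathcal J$, $f(\cdot,t)$ is constant outside a fixed ball, $\nabla f(\cdot,t)$ is bounded in $C^\alpha$, and $H_{ij}(t)$ is bounded in $C^{1,\alpha}(\Gamma_{ij}(t))$.
\item[ii.)] Equation \eqref{sdf} holds with $V_{ij}=-\partial_tf_{ij}/|\nabla f_{ij}|$, and {\rm(AC), (CCP), (FB)} hold.
\end{itemize}
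A classical solution is one with some exponent $\alpha>0$.
\end{definition}

\begin{remark}[Parametrized solutions]\label{rem}\ \\
By Lemma \ref{junction}, convex combinations of defining functions of one cluster are again defining functions. So local ones can be patched together in space and time.

In particular, the solutions of \cite{GG1} are classical solutions. Near the junction, extend the three hypersurfaces as zero sets of functions $d_{12},d_{23},d_{31}$ obtained from graph representations. In coordinates $(d_{12},d_{23},z)$ we have $d_{31}=D(d_{12},d_{23},z)$ with $D(0,0,z)=0$ and $\partial_1D,\partial_2D<0$. Then $f_{31}=d_{31}$, $f_{23}=-D(0,d_{23},z)$ and $f_{12}=-f_{23}-f_{31}$ give a local defining function.
\end{remark}

An \emph{$\eps$-reference cluster} $\Gamma_*$ is a cluster with a smooth defining function $f^*$ such that all sets $I(x)$ are Euclidean and $\ell_{ij}:=\nabla f^*_{ij}$ satisfies $\big||\ell_{ij}|/\gamma_{ij}-1\big|\le\eps$ on $\Gamma^*_{ij}$.

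\begin{theorem}[Lipschitz initial data]\label{thmL}\ \\
There is $\alpha_0=\alpha_0(n,m,\gamma)\in(0,1/4]$ such that for each $\alpha\in(0,\alpha_0]$ there are constants $C$ and $0<3\eps_0\le\eps_1<1$ with the following property. Let $0<\eps\le\eps_0$ and let $\Gamma_*$ be an $\eps$-reference cluster. Then there is $T>0$ such that for every map $\Phi_0$ of $\R^{n+1}$ with $\Lip(\Phi_0-\id)\le\eps$ we have:
\begin{itemize}
\item[i.)] There are $C^{1,\alpha}$-diffeomorphisms $\Phi(t)$, depending smoothly on $t\in(0,T]$, such that $\Gamma(t)=\Phi(t)(\Gamma_*)$ is a classical solution with exponent $\alpha$. Moreover, $\Lip(\Phi(t)-\id)\le C\eps\le\eps_1$ and
\[
t^{-1/4}\|\Phi(t)-\Phi_0\|_\infty+t^{1/4}\|H(t)\|_\infty+t^{1/2}\|\nabla H(t)\|_\infty\le C\eps .
\]
\item[ii.)] Let $\Gamma'(t)$, $0<t\le T'\le T$, be a classical solution with exponent $\alpha$. Suppose that $\Gamma'(s_l)=\Psi_l(\Gamma_*)$ for times $s_l\to0$ and $C^1$-maps $\Psi_l$ with $\Lip(\Psi_l-\id)\le\eps_1$ and $\Psi_l\to\Phi_0$ locally uniformly. Then $\Gamma'(t)=\Gamma(t)$ on $(0,T']$.
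\end{itemize}
\end{theorem}

\begin{theorem}[Initial data of class $C^1$]\label{thmC}\ \\
Let $\Gamma_0$ be a cluster that satisfies {\rm(AC)}.
\begin{itemize}
\item[i.)] There is a classical solution $\Gamma(t)$, $0<t<T_{\max}$, with $\Gamma(t)\to\Gamma_0$ in $C^1$ as $t\to0$. Every classical solution with this initial behavior is a restriction of it.
\item[ii.)] If $T_{\max}<\infty$, then no sequence $\Gamma(t_l)$ with $t_l\to T_{\max}$ converges in $C^1$ to a cluster.
\item[iii.)] For this solution, and for every classical solution on an open interval, each stratum is a $C^\infty$-manifold in space-time. The faces are $C^\infty$ in space-time up to all points at which exactly three phases meet.
\end{itemize}
\end{theorem}

We now set up the parametrization. Let $\Gamma_*$ be an $\eps$-reference cluster with $\eps$ small. A \emph{model cone} is a cone with $|p_i-p_j|=\gamma_{ij}$. Up to isometry there are only finitely many. We cover $\Gamma_*$ by finitely many charts $\kappa_a$ of the form \eqref{chart} that map to model cones and satisfy $|D\kappa_a-\Id|\le C\eps$. We choose smooth functions $0\le\chi_a,\tilde\chi_a\le1$ supported in the chart domains, with $\tilde\chi_a=1$ near $\supp\chi_a$ and $\sum\chi_a\le1$, with equality near $\Gamma_*$.

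The flow is invariant under $(x,t)\mapsto(\Lambda x,\Lambda^4t)$. We dilate by a factor $\Lambda$ so large that the following holds. Every unit ball centered on $\Gamma_*$ lies in some set $\{\tilde\chi_a=1\}$. The first and second derivatives and the $C^\alpha$-seminorms of $\chi_a$, $\tilde\chi_a$, $D\kappa_a$ and $\nabla f^*$, summed over $a$, are at most $\eps$. From now on $\Gamma_*$ is normalized in this way, and $C$ \emph{depends only on $n,m,\gamma,\alpha$}. The number of charts never enters: a sum $\sum\chi_aw_a$ is controlled by the largest $w_a$, up to terms that contain derivatives of the $\chi_a$.

\begin{lemma}[Extension operator]\label{ext}\ \\
There is a linear operator $E$ from admissible continuous functions on $\Gamma_*$ to vector fields on $\R^{n+1}$ such that $\ell_{ij}\cdot Ew=w_{ij}$ on $\Gamma^*_{ij}$, and $|Ew|_{k,\rho}\le C|w|_{k,\rho}$ for $k\in\{0,1+\alpha\}$ and $\rho\le1$.
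\end{lemma}
\begin{proof}
On a model cone with $I=\{1,2,\dots\}$ we construct functions $\psi_i$ on $\R^{n+1}$ with $\psi_{ij}=w_{ij}$ on $\K_{ij}$. Let $\psi_1=0$ and suppose that the $\psi_i$ with $i<j$ are known. On the $j$-th phase we use the coordinates $y_i=f_j-f_i\ge0$. For $i<j$ put $u=\psi_i+w_{ji}$ on the facet $\{y_i=0\}$. By admissibility these definitions agree on intersections. Let $\Pi_S$ set the coordinates $y_i$, $i\in S$, to zero, and define
\[
\psi_j=\sum_{\emptyset\ne S\subset\{1,\dots,j-1\}}(-1)^{|S|+1}\,u\circ\Pi_S .
\]
Then $\psi_j=u$ on these facets. We extend $\psi_j$ to $\R^{n+1}$ by the reflection $3\psi_j(-y_i)-2\psi_j(-2y_i)$ in each coordinate. This construction is bounded on $C^0$ and $C^{1,\alpha}$ and commutes with dilations.

Let $E^0w\in Z^\perp$ be defined by $(p_i-p_j)\cdot E^0w=\psi_{ij}$. Since $\ell_{ij}=D\kappa_a^T(p_i-p_j)$, the operator
\begin{equation}\label{E}
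Ew=\sum_a\chi_a\,(D\kappa_a)^{-1}\Big[E^0\big((\tilde\chi_aw)\circ\kappa_a^{-1}\big)\Big]\circ\kappa_a
\end{equation}
has the required properties.
\end{proof}

Let $\Phi_0=\id+X_0$ with $\Lip X_0\le\eps$. The \emph{background} $\bar X(t)$ is the mollification of $X_0$ at scale $t^{1/4}$. It satisfies
\begin{equation}\label{back}
|D\bar X|_{\alpha,R}+t|\partial_tD\bar X|_{\alpha,R}+R^{-1}\|\bar X-X_0\|_\infty+R^3\|\partial_t\bar X\|_\infty\le C\eps ,
\end{equation}
and hence $\|D\bar X\|_{\alpha,0}+\|\bar X-X_0\|_{0,1}\le C\eps$. We look for admissible functions $v$ and $h$ on $\Gamma_*$ such that
\[
\Phi=\id+\bar X+Ev,\qquad \Gamma(t)=\Phi(t)(\Gamma_*),\qquad h_{ij}=\gamma_{ij}H_{ij}\circ\Phi .
\]
The admissibility of $h$ is (CCP), and $f=f^*\circ\Phi^{-1}$ is a defining function of $\Gamma(t)$.

On a face of $\Gamma_*$ let $A=D\Phi$ and let $P$ be the projection onto the tangent space. Let $J$ be the area factor of $\Phi$, and let $\sa=P\sa P$ be $J$ times the inverse of the induced metric. The normal of $\Gamma(t)$ is $N=A^{-T}\ell/|A^{-T}\ell|$. The quantities $J,\sa,N$ are smooth functions of $A$ and $\ell$. With $\psi_i=\nabla f^*_i\cdot Eh$, and with $\nabla$, $\dv$ and $\Delta$ referring to $\Gamma_*$, we consider the system
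\begin{align}
\dv(\sa A^T\ell)-\textstyle\sum_l\nabla\ell^l\cdot\sa\nabla\Phi^l&=\gamma^{-1}J(N\cdot\ell)h,\label{N1}\\
\gamma JN\cdot\partial_t\Phi+\dv(\sa\nabla h)&=0,\label{N2}\\
\log\big(|A^{-T}\ell|/\gamma\big)&\equiv0,\label{N3}\\
\frac{A^{-T}\nabla\psi\cdot A^{-T}\ell}{|A^{-T}\ell|^2}&\equiv0.\label{N4}
\end{align}
Upper indices $l$ denote components. The first two equations hold in the sense of distributions in the open faces, and $JN\cdot\partial_t\Phi$ is the time derivative of a Young integral.

Equation \eqref{N1} is the $\ell$-component of $\Delta_{\Gamma(t)}\id=HN$, and \eqref{N2} is \eqref{sdf}. By \eqref{young}, condition \eqref{N3} is (AC). The left-hand side of \eqref{N4} is $\B_f(\psi\circ\Phi^{-1})\circ\Phi$. So, given (AC), condition \eqref{N4} is (FB).

\section{Linearization}\label{S4}

For an admissible $w$ we put $\B w=\B_{f^*}\psi$ with $\psi_i=\nabla f_i^*\cdot Ew$. The linear system is
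\begin{equation}\label{lin}
\partial_tv+\Delta h=\partial_tW+\dv F,\qquad \Delta v-h=g+\dv G,\qquad \B v\equiv b,\qquad\B h\equiv c .
\end{equation}
Since $v=\ell\cdot Ev$ and $P\ell=0$, the system \eqref{N1}--\eqref{N4} is exactly \eqref{lin} with
\begin{equation}\label{rhs}
\begin{aligned}
W&=\int_0^t(\ell-\gamma JN)\cdot d(Ev)-\int_0^t\gamma JN\cdot d\bar X, & F&=(P-\sa)\nabla h,\\
g&=\big(\gamma^{-1}JN\cdot\ell-1\big)h+\textstyle\sum_l\nabla\ell^l\cdot\sa\nabla\Phi^l, & b&=\B v+\log\big(|A^{-T}\ell|/\gamma\big),\\
G&=P(D\ell)^TEv-P(D\bar X)^T\ell+(P-\sa)(A-\Id)^T\ell, & c&=\B h-\frac{A^{-T}\nabla\psi\cdot A^{-T}\ell}{|A^{-T}\ell|^2}.
\end{aligned}
\end{equation}
In $b$ the terms that are linear in $DEv$ cancel:
\begin{equation}\label{bexp}
b=\log\frac{|\ell|}{\gamma}-\frac{\ell\cdot(D\bar X)\ell}{|\ell|^2}+\frac{(D\ell)\ell\cdot Ev}{|\ell|^2}+O(|A-\Id|^2).
\end{equation}
We will solve \eqref{lin} for
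\[
(v,h)\in\mathbb X:=\X^{1+\alpha}_1\times\X^{1+\alpha}_{-1},\qquad
(W,F,g,G,b,c)\in\mathbb Y:=\X^0_1\times\X^\alpha_{-2}\times\X^0_{-1}\times\X^\alpha_0\times\X^\alpha_0\times\X^\alpha_{-2},
\]
where $v$ and $h$ are always admissible. The norm of $\mathbb X$ encodes $v(0)=0$. The data $b$ and $c$ are arbitrary symmetric families on the faces, and no compatibility conditions occur.

\section{Linear Analysis}\label{S5}

\begin{theorem}[The linear problem]\label{thmlin}\ \\
There is $\alpha_0\in(0,1/4]$ such that for $\alpha\le\alpha_0$, small $\eps$ and $T\le1$, problem \eqref{lin} has a unique solution in $\mathbb X$ for all data in $\mathbb Y$. The solution operator $\mathcal S:\mathbb Y\to\mathbb X$ has norm at most $C$.
\end{theorem}

\subsection{Weak Solutions on Cones}

In this and the next subsection, $\K$ is a model cone of any dimension $n\ge2$ with index set $I$, and $\int_\K$ stands for $\sum_{i<j}\gamma_{ij}^{-1}\int_{\K_{ij}}$. We consider
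\begin{equation}\label{cone}
-\Delta w=q+\dv F,\qquad \B w\equiv b,
\end{equation}
with $q\in L^\infty$ and $F,b\in C^\alpha$. Here $\B w$ is defined with the extension $\psi$ from the proof of Lemma \ref{ext}. By Lemma \ref{junction}, the boundary condition says that on $\K_{ijk}$ the numbers $\gamma^{-1}\partial_\nu w-\hat b$ agree for the pairs $ij,jk,ki$. The $\hat b$ are fixed linear combinations of $b_{ij}-b_{ki}$ and $b_{jk}-b_{ki}$. A \emph{weak solution} is an admissible $H^1$-function with
\begin{equation}\label{weak}
\int_\K\nabla w\cdot\nabla\zeta=\int_\K(q\zeta-F\cdot\nabla\zeta)+\sum_{i<j}\frac1{\gamma_{ij}}\int_{\partial\K_{ij}}(F\cdot\nu)\zeta+\sum_{i<j<k}\int_{\K_{ijk}}\big(\hat b_{ij}\zeta_{ij}+\hat b_{jk}\zeta_{jk}+\hat b_{ki}\zeta_{ki}\big)
\end{equation}
for all admissible $\zeta\in H^1$ with compact support in the domain. For $w\in C^1$ this is equivalent to \eqref{cone} by the divergence theorem. If $q,F,b$ vanish, we call $w$ \emph{harmonic}. We record three facts.

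\smallskip
(a) A constant field $F$ does not contribute to \eqref{weak}. For every constant family $b$ there is an admissible $L$, linear on each face, with $\B L\equiv b$ and $|\nabla L|\le C|b|$. Indeed, a symmetric matrix $S$ can be chosen with prescribed values of $(p_i-p_j)\cdot S(p_i-p_j)$ on all edges of a simplex, and we take $\psi_i(x)=Sp_i\cdot x$.

(b) There is $c_0\in(0,1)$ such that, in the ball of radius $c_0\dist(x,Z)$ around any $x\in\K\setminus Z$, the cone $\K$ coincides with the model cone of a proper subset of $I$. Indeed, the index with the smallest value $f_k(x)$ is nowhere maximal in that ball.

(c) On admissible functions on the link $\K\cap\mathbb S^n$ the Dirichlet form has compact resolvent. Write its eigenvalues as $\sigma_l(\sigma_l+n-2)$ with $0\le\sigma_l\to\infty$, and let $\phi_l$ be the eigenfunctions. The functions $r^{\sigma_l}\phi_l$ are harmonic, and they are orthogonal for the Dirichlet form of each ball centered at $0$. By uniqueness for the Dirichlet problem, every harmonic $H^1$-function in such a ball is a series in them.
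\smallskip

The main result on cones is the following.

\begin{proposition}[Local Schauder estimate]\label{schauder}\ \\
For each model cone there is $\alpha_0\in(0,1/4]$ with the following property. Let $\alpha\le\alpha_0$ and $x_0\in\K$, and let $w$ be a weak solution of \eqref{cone} in $B_1(x_0)$. Then $w\in C^{1,\alpha}$ on each $\K_{ij}\cap B_{1/2}(x_0)$, with norm at most $CM$. Here $C$ is independent of $x_0$ and
\[
M=\|w\|_{H^1}+\|q\|_\infty+\|F\|_{C^\alpha}+\|b\|_{C^\alpha}\qquad\text{on }\K\cap B_1(x_0).
\]
\end{proposition}

We argue by induction on $|I|$, for all dimensions at once. For $|I|=2$ this is the interior Schauder estimate. So let $|I|\ge3$ and assume the proposition for all proper subsets of $I$.

\begin{lemma}[Harmonic functions of low degree]\label{liouville}\ \\
A harmonic function $w\in H^1_{\rm loc}(\K)$ that is homogeneous of degree $\sigma\in[0,1]$ is affine on each face.
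\end{lemma}
\begin{proof}
For $\sigma=0$ this follows from (c), so let $\sigma>0$. For $e\in Z$, difference quotients show that $\partial_ew$ is a harmonic $H^1_{\rm loc}$-function of degree $\sigma-1$. By (c) it vanishes if $\sigma<1$, and it is constant on each face if $\sigma=1$. We subtract $\sum(e\cdot x)\partial_ew$, summed over an orthonormal basis of $Z$, and obtain a harmonic function that is invariant along $Z$. Hence we may assume $Z=\{0\}$ and $n=|I|-2$. The case $n=1$ is trivial.

Put $u=w/\gamma$. By (b) and the induction hypothesis, $u$ is $C^{1,\alpha}$ away from $0$. Near a point with exactly three phases we regard the three functions as living on one half space. Then $\sum\gamma u$ is harmonic with zero Dirichlet data, and the differences of the $u$ are harmonic with zero Neumann data. So $u$ is smooth up to such points.

\emph{The case $n=2$.} The link is a complete graph on four vertices whose edges are arcs of length less than $\pi$. On each arc $u''=-\sigma^2u$. If $\sigma=1$, then $u$ is linear on each face. Suppose that $\sigma<1$ and $u\ne0$. Let $\phi$ be the derivative of $u_{ij}$ along the arc in the direction $x\times N_{ij}$. It is symmetric in $i,j$ and not identically zero. At a vertex, $x\times N=\pm\nu$ with the same sign for the three pairs $ij,jk,ki$. So $\phi$ is continuous, because the $\partial_\nu u$ agree, and $\sum\gamma\,\partial_\nu\phi=\mp\sigma^2\sum\gamma u=0$. Thus $\sigma^2$ is an eigenvalue of the quotient $\sum\gamma\int|\phi'|^2\big/\sum\gamma\int\phi^2$ on continuous functions.

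On the subspace of codimension four of functions that vanish at the vertices, this quotient is bounded below by a number larger than $1$. So at most four eigenvalues lie in $[0,1]$. The constants have eigenvalue $0$. Since $\sum\gamma\nu=0$ at each vertex, the restrictions of linear functions on $\R^3$ give the eigenvalue $1$ three times. Hence $\sigma^2\in(0,1)$ is impossible.

\emph{The case $n\ge3$.} Let $Q=\frac12|\nabla u|^2$, so that $\Delta Q=|\nabla^2u|^2$. At a point with exactly three phases let $z$ be coordinates along the junction. Then
\[
\partial_\nu Q=\nabla_zu\cdot\nabla_z\partial_\nu u-\partial_\nu u\,\Delta_zu .
\]
As $\partial_\nu u$ is the same on the three faces and $\sum\gamma u=0$, we get $\sum\gamma\,\partial_\nu Q=0$. Therefore
\begin{equation}\label{bochner}
\sum\gamma\int\chi|\nabla^2u|^2=-\sum\gamma\int\nabla\chi\cdot\nabla Q
\end{equation}
for every Lipschitz function $\chi$ on $\R^{n+1}$ whose support is compact and avoids the points with four or more phases.

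Let $y(x)$ be the difference of the largest and the fourth largest of the $f_k(x)$. Take $\chi=\chi_0(|x|)\eta(y/\delta)$, where $0\le\chi_0\in C_c^\infty(0,\infty)$ and $\eta$ increases from $0$ to $1$ on $[1,2]$. On $\K_{ij}\cap\supp\chi_0(|\cdot|)$, interior estimates give $|\nabla Q|\le C\sum_ky_k^{\alpha-1}$, and $y<2\delta$ means that two of the coordinates $y_k$ are less than $2\delta$. The term containing $\eta'$ is therefore at most $C\delta^{-1}\delta^{1+\alpha}$. So \eqref{bochner} holds for $\chi=\chi_0(|x|)$. Since $Q$ is homogeneous of degree $2\sigma-2$, we obtain on the link
\[
\sum\gamma\int|\nabla^2u|^2=(\sigma-1)(2\sigma+n-4)\sum\gamma\int|\nabla u|^2 .
\]
For $\sigma=1$ this gives $\nabla^2u=0$. For $\sigma<1$ and $u\neq0$ we use $|\nabla^2u|\ge|\partial_r\nabla u|=(1-\sigma)|\nabla u|$. It yields $1-\sigma\le4-n-2\sigma$, that is, $\sigma\le3-n\le0$, a contradiction.
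\end{proof}

\begin{remark}[The tetrahedral cone]\ \\
For $n=2$ and equal tensions all arcs have length $l=\arccos(-1/3)$. The function $\phi=\pm\sin(\pi s/l)$, with alternating signs along a cycle of four arcs and zero elsewhere, is an eigenfunction. It corresponds to a harmonic function of degree $\pi/l\approx1.64$, which is not $C^2$. Jacobi fields on polyhedral cones and on multi-bubbles are studied in \cite{CES,MN}. The eigenvalue bound for $n=2$ is a case of the spectral form of Minkowski's quadratic inequality, see \cite{SvH}.
\end{remark}

\subsection{Local Schauder Estimates}

\begin{proof}[Proof of Proposition \ref{schauder}]
We use Campanato's method. Let $1+\alpha_1$ be the smallest $\sigma_l$ larger than $1$. Choose $\alpha_0<\alpha_1$ no larger than the exponents from the induction hypothesis. Let $\mathcal L$ be the space of harmonic functions that are affine on each face. For $z\in Z$ put
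\[
e(w,r)=\inf_{L\in\mathcal L}\,r^{-n/2}\|\nabla(w-L)\|_{L^2(\K\cap B_r(z))}.
\]
If $w_0$ is harmonic in $B_r(z)$, then (c) and Lemma \ref{liouville} give $e(w_0,\theta r)\le\theta^{\alpha_1}e(w_0,r)$ for $\theta<1$.

\emph{Decay at the spine.} Let $B_{1/4}(z)\subset B_1(x_0)$. By (a) we may assume $F(z)=0$ and $b(z)=0$, after subtracting from $w$ a function that is linear on each face. Let $\zeta$ be supported in $\bar B_r(z)$ with $r\le1/4$. By the Poincar\'e and trace inequalities, the right-hand side of \eqref{weak} is at most $CMr^{\alpha+n/2}\|\nabla\zeta\|_{L^2}$. So the harmonic function $w_0$ with the boundary values of $w$ on $\partial B_r(z)$ satisfies $\|\nabla(w-w_0)\|_{L^2}\le CMr^{\alpha+n/2}$. It follows that
\[
e(w,\theta r)\le\theta^{\alpha_1}e(w,r)+C\theta^{-n/2}Mr^\alpha .
\]
Iteration gives $e(w,r)\le CMr^\alpha$, and the gradients of the minimizers converge geometrically along dyadic radii. Returning to the original $w$, we find an admissible $L_z$, linear on each face, with $\B L_z\equiv b(z)$, $|\nabla L_z|\le CM$ and
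\begin{equation}\label{decay}
r^{-n/2}\|\nabla(w-L_z)\|_{L^2(\K\cap B_r(z))}\le CMr^\alpha\qquad(r\le1/4).
\end{equation}
Comparison on overlapping balls gives $|\nabla L_z-\nabla L_{z'}|\le CM|z-z'|^\alpha$ on each face.

\emph{Points off the spine.} Let $x\in\K\cap B_{1/2}(x_0)$ and $\delta=\dist(x,Z)$. If $\delta\ge1/10$, then by (b) the induction hypothesis applies on a ball of fixed radius. If $0<\delta<1/10$, let $z\in Z$ be the nearest point. By \eqref{decay} and the Poincar\'e inequality on $\K\cap B_{2\delta}(z)$, we can subtract an admissible constant from $w-L_z$ so that its $L^2$-mean on this set is at most $CM\delta^{1+\alpha}$. This function solves \eqref{cone} with the data $q$, $F-F(z)$ and $b-b(z)$. We apply the induction hypothesis, rescaled to $B_{c_0\delta}(x)$, and obtain
\[
|\nabla w(x)-\nabla L_z|\le CM\delta^\alpha,\qquad[\nabla w]_{\alpha,B_{c_0\delta/2}(x)}\le CM .
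\]
Let $x'$ be a second point of the same face with $\dist(x',Z)\le\delta$. If $|x-x'|<c_0\delta/2$, we use the second inequality. Otherwise we use the first one at $x$ and $x'$, together with the bound for $\nabla L_z-\nabla L_{z'}$. In both cases $|\nabla w(x)-\nabla w(x')|\le CM|x-x'|^\alpha$. The bounds for $\nabla w$ and $w$ follow as well.
\end{proof}

\subsection{The Complete Linear Problem}

We return to the original dimension $n\ge1$. We let $\alpha_0$ be the least exponent in Proposition \ref{schauder} for the cones $\K\times\R$, where $\K$ is a model cone.

\begin{proposition}[Resolvent estimate]\label{resolvent}\ \\
Let $\eps$ be small, $\rho\le1$, $|\mu|=\rho^{-2}$ and $|\arg\mu|\le7\pi/8$. The problem $(\mu-\Delta)w=q+\dv F$, $\B w\equiv b$ on $\Gamma_*$ has a unique admissible solution in $C^{1,\alpha}$, and
\begin{equation}\label{res}
|w|_{1+\alpha,\rho}\le C\big(\rho^2\|q\|_\infty+\rho|F|_{\alpha,\rho}+\rho|b|_{\alpha,\rho}\big).
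\end{equation}
\end{proposition}
\begin{proof}
First consider compactly supported data on a model cone. By scaling we may take $\rho=1$. After multiplication by $e^{-\ii\arg\mu/2}$, the form $\int_\K(\nabla w\cdot\nabla\bar\zeta+\mu w\bar\zeta)$ is coercive. So there is a unique weak solution in $H^1(\K)$. Testing with $e^{-2\delta|x-x_0|}w$ for small $\delta$ gives
\[
\|w\|_{H^1(\K\cap B_1(x_0))}\le C(\|q\|_\infty+\|F\|_\infty+\|b\|_\infty)
\]
uniformly in $x_0$. Following Agmon \cite{Ag}, we add a variable $s$. The function $w(x)e^{\ii\sqrt\mu s}$ solves \eqref{cone} on $\K\times\R$, with the data multiplied by $e^{\ii\sqrt\mu s}$. Proposition \ref{schauder} now gives \eqref{res} on $\K$.

On $\Gamma_*$ we regard the data as a pair $d$, consisting of the distribution $q+\dv F$ on the open faces and the class of $b$ modulo single valued functions. We use the quotient norm $\|d\|$ induced by the bracket in \eqref{res}. Let $\mathcal Aw=((\mu-\Delta)w,\B w)$. In a chart, $\Delta$ differs from the flat Laplacian by $\dv(O(\eps)\nabla w)+O(\eps)\nabla w$, with coefficients that are $O(\eps)$ in $|\cdot|_{\alpha,1}$. By Lemma \ref{junction} we may compute $\B w$ with the extension $\psi$ from the cone, composed with the chart. The result differs from the flat operator by $O(\eps)\nabla\psi$. So $\mathcal A$ differs from the flat operator by at most $C\eps|w|_{1+\alpha,\rho}$. For a cut-off function $\chi$, the commutator of $\mathcal A$ with $\chi$ is
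\[
\big(-2\nabla\chi\cdot\nabla w-w\Delta\chi,\ w\,\partial_N\chi/|\ell|\big).
\]
For $\chi=\chi_a$ or $\chi=\tilde\chi_a$ it obeys the same bound, even after summation over $a$.

Let $w_a$ solve the flat problem with data $\tilde\chi_ad$, and put $\mathcal Rd=\sum\chi_aw_a$. Then $|\mathcal Rd|_{1+\alpha,\rho}\le C\|d\|$ and $\|\mathcal A\mathcal Rd-d\|\le C\eps\|d\|$. So $\mathcal A$ is onto. Conversely, the flat estimate applied to each $\tilde\chi_aw$ gives $|w|_{1+\alpha,\rho}\le C\|\mathcal Aw\|+C\eps|w|_{1+\alpha,\rho}$. This proves \eqref{res} and uniqueness.
\end{proof}

Let $\Sigma=\{\lambda:|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4\}$. For $\lambda\in\Sigma$ and $\rho=|\lambda|^{-1/4}$ we consider
\begin{equation}\label{stat}
\lambda v+\Delta h=q+\dv F,\qquad\Delta v-h=g+\dv G,\qquad\B v\equiv b,\qquad\B h\equiv c .
\end{equation}
With $\mu_\pm=\pm\ii\sqrt\lambda$ and $w_\pm=h+\mu_\pm v$, this system is equivalent to
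\[
(\mu_\pm-\Delta)w_\pm=-q-\dv F-\mu_\pm(g+\dv G),\qquad\B w_\pm\equiv c+\mu_\pm b .
\]
By Proposition \ref{resolvent} it has a unique solution, which depends holomorphically on $\lambda$, and
\begin{equation}\label{statest}
|v|_{1+\alpha,\rho}+\rho^2|h|_{1+\alpha,\rho}\le C\Big(\rho^4\|q\|_\infty+\rho^3|(F,c)|_{\alpha,\rho}+\rho^2\|g\|_\infty+\rho|(G,b)|_{\alpha,\rho}\Big).
\end{equation}

To pass to the parabolic problem, fix a smooth $\eta$ supported in $[1,4]$ with $\sum_{j\in\mathbb Z}\eta(2^jt)=1$ for $t>0$.

\begin{lemma}[Multipliers]\label{mult}\ \\
Let $k<e+5/2<4$ and $k'<e'+5/2<4$. Let $\mathcal M(\lambda)$ be a holomorphic family of linear operators with
\[
|\mathcal M(\lambda)y|_{k',\rho}\le\rho^{e'-e}|y|_{k,\rho}\qquad\text{for }\lambda\in\Sigma,\ \rho=|\lambda|^{-1/4}.
\]
Extend $y\in\X^k_e$ by $y(T)$ for $t>T$. For dyadic $\theta<T$ let $z_\theta$ be the inverse Laplace transform of $\mathcal M$ times the Laplace transform of $\eta(t/\theta)y$. Then $z=\sum z_\theta$ converges locally uniformly on $(0,T]$, and $\|z\|_{k',e'}\le C\|y\|_{k,e}$.
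\end{lemma}
\begin{proof}
Let $\|y\|_{k,e}=1$ and put $s=e+5/2$, $s'=e'+5/2$. By holomorphy, $z_\theta$ vanishes for $t<\theta$.

\emph{Times comparable to $\theta$.} Let $r=\theta^{1/4}$ and $u=e^{-t/\theta}\eta(t/\theta)y$. By \eqref{mono} and $k<s<4$ we have $|u(t)|_{k,r}\le Cr^e$ and
\[
|u(t+\tau)-u(t)|_{k,\rho}\le Cr^{-5/2}\max(\rho^4,|\tau|)^{s/4}\qquad(t,\tau\in\R,\ \rho\le r).
\]
Let $u=\sum_{j\ge0}u_j$ be a Littlewood-Paley decomposition in time, with frequencies $|\xi|\le2/\theta$ for $j=0$ and $|\xi|\sim2^j/\theta$ for $j\ge1$. With $\rho_j=2^{-j/4}r$ we get $|u_j(t)|_{k,\rho_j}\le Cr^{-5/2}\rho_j^s$.

The function $\tilde z=e^{-t/\theta}z_\theta$ arises from $u$ through the Fourier multiplier $\mathcal M(1/\theta+\ii\xi)$. Cut off this multiplier smoothly to the $j$-th frequency range. By Cauchy's estimates and two integrations by parts, its kernel has $L^1$-norm at most $C\rho_j^{e'-e}$, as an operator from $|\cdot|_{k,\rho_j}$ to $|\cdot|_{k',\rho_j}$. Thus $\tilde z=\sum\tilde z_j$ with
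\[
|\tilde z_j|_{k',\rho_j}+\rho_j^4|\partial_t\tilde z_j|_{k',\rho_j}\le Cr^{-5/2}\rho_j^{s'} .
\]
Using \eqref{mono} and $k'<s'<4$, we obtain $|\tilde z(t)|_{k',r}\le Cr^{e'}$ and, for $\rho=\tau^{1/4}$,
\[
|\tilde z(t+\tau)-\tilde z(t)|_{k',\rho}\le Cr^{-5/2}\Big(\sum_{\rho_j\ge\rho}\rho^4\rho_j^{s'-4}+\sum_{\rho_j<\rho}(\rho/\rho_j)^{k'}\rho_j^{s'}\Big)\le Cr^{-5/2}\rho^{s'} .
\]
These are the required bounds for $z_\theta$ at times $t\le16\theta$.

\emph{Later times.} For $t\ge8\theta$ we have $z_\theta(t)=\int K(t-t')\eta(t'/\theta)y(t')\,dt'$, where $K(t)=\frac1{2\pi\ii}\int e^{\lambda t}\mathcal M(\lambda)\,d\lambda$. The contour is the boundary of $t^{-1}\Sigma$. By \eqref{mono}, with $R=t^{1/4}$,
\[
|K(t)y|_{k',R}+t|K'(t)y|_{k',R}\le CR^{e'-e-4}|y|_{k,R}.
\]
Since $|y(t')|_{k,R}\le C(t/\theta)^{k/4}\theta^{e/4}$ for $t'\in[\theta,4\theta]$, it follows that
\[
|z_\theta(t)|_{k',R}+t|\partial_tz_\theta(t)|_{k',R}\le CR^{e'}(\theta/t)^{1+(e-k)/4}.
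\]
The last exponent is positive, so these terms can be summed over $\theta\le t/8$. Only boundedly many other terms contribute on $[t,2t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlin}]
Put $q=\lambda W$ in \eqref{stat}. By \eqref{statest}, each component of the solution operator satisfies the bound in Lemma \ref{mult}, up to a constant, with the indices that occur in $\mathbb Y$ and $\mathbb X$. The conditions on these indices hold because $\alpha<1/2$. Each dyadic piece solves \eqref{lin} with the cut-off data, so the sum solves \eqref{lin}.

Now let $(v,h)\in\mathbb X$ solve \eqref{lin} with zero data. Both functions are integrable in time with values in $C^{1,\alpha}$. Their Laplace transforms over $(0,T)$ solve \eqref{stat} with $q=-e^{-\lambda T}v(T)$ and all other data zero. By \eqref{statest}, $\int_0^Te^{\lambda(T-t)}v(t)\,dt$ is bounded for $\lambda\ge1$. A continuous function with this property vanishes, see \cite[Chapter 4, Lemma 1.1]{Pa}. Hence $v=0$ and $h=\Delta v=0$.
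\end{proof}

\section{Non-linear Analysis}\label{S6}

\subsection{Existence}

\begin{proposition}[Existence of a fixed point]\label{fixed}\ \\
Let $\alpha\le\alpha_0$. There are $r_0,\eps_1>0$ such that for $\eps\le\eps_1$ and $T\le1$ the system \eqref{N1}--\eqref{N4} has exactly one solution with $\|(v,h)\|_{\mathbb X}\le r_0$. It satisfies $\|(v,h)\|_{\mathbb X}\le C\eps$.

The same holds for the backgrounds $\bar X(t)+t\xi$ with small $\xi\in\R^{n+1}$. For $T\le1/2$, the pair $(v,h)(t)\in C^{1,\alpha}\times C^{1,\alpha}$ depends smoothly on $\xi$ and $t\in(0,T]$, and $\Gamma(t)=\Phi(t)(\Gamma_*)$ is a classical solution with exponent $\alpha$.
\end{proposition}
\begin{proof}
Let $\mathcal N(v,h)$ be the data \eqref{rhs}. By \eqref{back} and Lemma \ref{ext},
\[
\|A-\Id\|_{\alpha,0}\le C(\eps+\|v\|_{1+\alpha,1}).
\]
At $A=\Id$, the coefficients $P-\sa$, $\ell-\gamma JN$, $\gamma^{-1}JN\cdot\ell-1$ and the coefficient of $\nabla\psi$ in $c$ are zero or of size $C\eps$ in $\X_0^\alpha$. The functions $D\ell$ and $\log(|\ell|/\gamma)$ are also of size $C\eps$. With \eqref{bexp} and Lemma \ref{calc} we see that $\mathcal N$ is a smooth map from a ball in $\mathbb X$ to $\mathbb Y$, and
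\[
\|\mathcal N(0)\|_{\mathbb Y}\le C\eps,\qquad\|D\mathcal N(v,h)\|\le C\big(\eps+\|(v,h)\|_{\mathbb X}\big).
\]
For small $r_0$ and then small $\eps_1$, the map $\mathcal S\mathcal N$ is a $\frac12$-contraction of the ball of radius $r_0$. Its fixed points are the solutions, by Theorem \ref{thmlin}. The term $t\xi$ only changes $W$, by an amount of order $|\xi|$.

For smoothness we use Angenent's parameter trick \cite{An}. For $\omega$ near $1$, the pair $(v,h)(\omega t)$ solves the system with background $\bar X(\omega t)+\omega t\xi$ and with a factor $\omega^{-1}$ in front of $\partial_t\Phi$. The corresponding fixed point map is still a contraction. It is smooth in $(\omega,\xi)$, because each $(t\partial_t)^l\bar X$ with $l\ge1$ is a convolution of $X_0$ with a kernel of mean zero at scale $t^{1/4}$. By the implicit function theorem and uniqueness, $(v,h)(\omega\,\cdot)\in\mathbb X$ is smooth in $(\omega,\xi)$. Evaluation at a fixed time gives the claim. In particular, $f=f^*\circ\Phi^{-1}$ is $C^1$ in space-time, and $V\circ\Phi=N\cdot\partial_t\Phi$ is H\"older continuous.

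It remains to check the regularity of the open faces. Put $H=\gamma^{-1}h\circ\Phi^{-1}$ and $\tilde\ell=\ell\circ\Phi^{-1}$. Equation \eqref{N1} says that $\int\dv_\Gamma(\zeta\tilde\ell)=-\int\zeta H\,\tilde\ell\cdot N$ for $\zeta\in C^1_c$. Write the face locally as the graph of a function $u$ over a tangent plane. Then this identity has the form $\dv\mathfrak a(x,\nabla u)\in L^\infty$ with $\mathfrak a\in C^1$, and it is uniformly elliptic because $\tilde\ell\cdot N>0$. Difference quotients give $u\in W^{2,2}_{\rm loc}$. Integrating by parts, we see that $H$ is the mean curvature. Interior Schauder estimates give $u\in C^{3,\alpha}$, then $H\in C^{2,\alpha}$ by \eqref{N2}, and then $u\in C^{4,\alpha}$. The junction conditions were discussed after \eqref{N4}.
\end{proof}

Choose $\eps_0\le\eps_1/3$ with $C\eps_0\le\eps_1$ and undo the dilation. Since the estimates are scale invariant, Theorem \ref{thmL} i.) follows.

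\subsection{Geometric Uniqueness}

\begin{lemma}[Change of parametrization]\label{gauge}\ \\
Let $\eps\le\eps_1$, after decreasing $\eps_1$ if necessary. Let $\Gamma'(t)$, $t\in[0,T']$, be a classical solution with exponent $\alpha$ and $\Gamma'(0)=\Phi_0(\Gamma_*)$, where $\Phi_0\in C^1$ and $\Lip(\Phi_0-\id)\le\eps$. Then for small $t$, $\Gamma'(t)$ is the solution from Proposition \ref{fixed}.
\end{lemma}
\begin{proof}
We denote by $M$ constants that may depend on $\Gamma'$. They will be absorbed by taking $t$ small.

\emph{Step 1: The parametrization.} Let $f'$ define $\Gamma'$. By Lemma \ref{junction} ii.), on $\Gamma_{ij}^*$ the gradient of $f'_{ij}(\Phi_0,0)$ is $\ell_{ij}$ times a positive continuous function on $\Gamma_*$. After multiplying $f'$ by a smooth positive function, this factor is within $\eps$ of $1$. Then
\begin{equation}\label{close}
|\nabla f'_{ij}(y,t)-\ell_{ij}(x)|\le C\eps\qquad\text{for }x\in\Gamma^*_{ij}\text{ and small }|y-\Phi_0(x)|+t .
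\end{equation}
For an admissible $v$ let $\Phi=\id+\bar X(t)+Ev$ and $(\mathcal T_tv)_{ij}=v_{ij}-f'_{ij}(\Phi,t)$. This function is again admissible. By \eqref{close} and $v=\ell\cdot Ev$, the map $\mathcal T_t$ has Lipschitz constant $C\eps$ in the supremum norm near $v=0$. Also $\|\mathcal T_t0\|_\infty\le C\eps R+Mt$. Furthermore,
\[
\nabla\mathcal T_tv=P(D\ell)^TEv-P(D\bar X)^T\ell-PA^T\big(\nabla f'(\Phi,t)-\ell\big).
\]
If $|v|_{1+\alpha,R}\le K\eps R$ and $K\eps\le1$, this gives $|\nabla\mathcal T_tv|_{\alpha,R}\le C\eps+MR^\alpha$ with $C$ independent of $K$. So for a suitable $K=C$ and small $t$, the set $\{|v|_{1+\alpha,R}\le K\eps R\}$ is invariant. It is closed under uniform convergence, and hence contains a fixed point $v(t)$. Comparing the fixed points at two times and using \eqref{back}, we find
\begin{equation}\label{lipt}
\|v(t+\tau)-v(t)\|_\infty\le C\eps\tau R^{-3}+M\tau\le C\eps\tau R^{-3}\qquad(\tau\le t).
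\end{equation}

The function $f'_{ik}(\Phi,t)$ vanishes on $\Gamma^*_{ik}$. Near $\Gamma^*_{ik}$ it increases in the coordinate $y_k$ of the phase $\Omega^*_i$, by \eqref{close}. On the rest of $\Omega_i^*$ it is positive for small $t$, since it tends uniformly to $f'_{ik}(\Phi_0,0)$. Thus $\Phi(t)(\Omega_i^*)\subset\Omega_i'(t)$, and equality holds as in Lemma \ref{perturb}.

Put $h=\gamma H'\circ\Phi$, where $H'$ is the mean curvature of $\Gamma'$. Then $|h|_{1+\alpha,R}\le M\le\eps/R$. By \eqref{lipt}, $\Phi$ is locally Lipschitz in $t>0$, and $N\cdot\partial_t\Phi=V\circ\Phi$ for almost all $t$. Hence $(v,h)$ solves \eqref{N1}--\eqref{N4}.

\emph{Step 2: Regularity in time.} Let $\delta$ denote the difference between the times $t+\tau$ and $t$, where $\tau=\rho^4\le t$. At both times $\Delta h=-\gamma JV\circ\Phi+\dv F$, and $|V|\le M$. So $(\delta v,\delta h)$ solves \eqref{stat} with $\lambda=1/\tau$, with the data $\delta F,\delta g,\delta G,\delta b,\delta c$ from \eqref{rhs}, and with
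\[
q=\delta v/\tau-\delta(\gamma JV\circ\Phi),\qquad\|q\|_\infty\le C\eps R^{-3}.
\]
Let $D=|\delta v|_{1+\alpha,\rho}+\rho^2|\delta h|_{1+\alpha,\rho}$. By \eqref{back} we have $|\delta A|_{\alpha,\rho}\le C\eps(\rho/R)^4+CD/\rho$. At both times,
\[
|A-\Id|_{\alpha,\rho}\le C\eps,\qquad\|h\|_\infty\le\eps R^{-1},\qquad|\nabla h|_{\alpha,\rho}+|\nabla\psi|_{\alpha,\rho}\le C\eps R^{-2}.
\]
Inserting this into \eqref{rhs} and \eqref{bexp}, we obtain
\[
\rho^3|(\delta F,\delta c)|_{\alpha,\rho}+\rho^2\|\delta g\|_\infty+\rho|(\delta G,\delta b)|_{\alpha,\rho}\le C\eps D+C\eps\rho^4R^{-3}.
\]
Now \eqref{statest} gives $D\le C\eps\rho^4R^{-3}\le C\eps\rho^{7/2}R^{-5/2}$. So $\|(v,h)\|_{\mathbb X}\le C\eps\le r_0$ on a short time interval, and $(v,h)$ is the solution from Proposition \ref{fixed}.
\end{proof}

\begin{lemma}[Reference clusters and forward uniqueness]\label{forward}\
\begin{itemize}
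\item[i.)] Let $\Gamma_0$ satisfy {\rm(AC)} and let $\eps>0$. Then $\Gamma_0=\Phi_0(\Gamma_*)$ for an $\eps$-reference cluster $\Gamma_*$ and a $C^1$-map $\Phi_0$ with $\Lip(\Phi_0-\id)\le\eps$.
\item[ii.)] Two classical solutions on $[s,s']$ that agree at time $s$ agree on $[s,s']$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{young}, $|\nabla f_{ij}|/\gamma_{ij}$ is a positive continuous function on $\Gamma_0$. After multiplying $f$ by a smooth positive function, it is within $\eps/2$ of $1$. We mollify $f$ and apply Lemma \ref{perturb}. This proves i.).

In ii.), the set of times at which the solutions agree is closed by Lemma \ref{perturb}. Choose $\alpha\le\alpha_0$ below both exponents. By i.) and Lemma \ref{gauge}, each time in this set that is less than $s'$ is followed by an interval of agreement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL} ii.)]
Let $(v^l,h^l)$ and $\Phi^l$ be the solution from Proposition \ref{fixed} for the initial map $\Psi_l$. By Lemmas \ref{gauge} and \ref{forward},
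\[
\Gamma'(s_l+t)=\Phi^l(t)(\Gamma_*)\qquad\text{for }0<t\le T'-s_l .
\]
For $t>0$ the backgrounds of the $\Psi_l$ converge locally smoothly to that of $\Phi_0$. By the Arzel\`a-Ascoli theorem, a subsequence of $(v^l,h^l)$ converges together with its spatial gradients, locally uniformly for $t>0$. The limit has norm at most $r_0$. It solves \eqref{N1}--\eqref{N4} for $\Phi_0$, because Young integrals are continuous under uniform convergence with bounded H\"older norms. By Proposition \ref{fixed} it is the pair $(v,h)$ that defines $\Gamma(t)$. Letting $l\to\infty$ gives $\Gamma'(t)=\Gamma(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} i.) and ii.)]
Fix $\alpha\le\alpha_0$. For $\eps\le\eps_0$ let $\Gamma^\eps(t)$ be the solution given by Lemma \ref{forward} i.) and Theorem \ref{thmL}. Then $\Gamma^\eps(t)=\Theta^\eps_t(\Gamma_0)$, where $\Theta_t^\eps=\Phi(t)\circ\Phi_0^{-1}$ satisfies $\Lip(\Theta^\eps_t-\id)\le C\eps$ and tends uniformly to $\id$ as $t\to0$. By Theorem \ref{thmL} ii.), for small $\eps$ the solution $\Gamma^\eps$ agrees with $\Gamma^{\eps_0}$ near $t=0$. A diagonal choice of $\eps$ shows that $\Gamma^{\eps_0}(t)\to\Gamma_0$ in $C^1$.

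Theorem \ref{thmL} ii.) also shows that every classical solution with exponent $\alpha$ that tends to $\Gamma_0$ in $C^1$ agrees with $\Gamma^{\eps_0}$ near $t=0$. Given two classical solutions, we choose $\alpha$ below both exponents. They then agree near $t=0$, and by Lemma \ref{forward} ii.) as long as both exist. With Remark \ref{rem} we obtain a maximal solution with exponent $\alpha_0$.

Suppose that $t_l\to T_{\max}<\infty$ and $\Gamma(t_l)\to\Gamma_\infty$ in $C^1$. Then $\Gamma_\infty$ satisfies (AC). Apply Lemma \ref{forward} i.) to $\Gamma_\infty$ with $\eps=\eps_0/3$. For large $l$, Theorem \ref{thmL} yields solutions that start from $\Gamma(t_l)$ and exist for a time independent of $l$. By Lemmas \ref{gauge} and \ref{forward} they extend $\Gamma$ beyond $T_{\max}$, a contradiction. This proves ii.). By Lemma \ref{perturb} it also shows that no classical solution with a smaller exponent exists longer.
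\end{proof}

\subsection{Smoothing}

The idea is that different backgrounds parametrize the same flow, so that varying the background moves a point smoothly within its stratum.

\begin{proof}[Proof of Theorem \ref{thmC} iii.)]
Let $y_0\in\Gamma(t_0)$, $I=I(y_0)$ and $\dim Z=n+2-|I|$. Write $\Gamma(t_0)$ as the image of an $\eps_0/3$-reference cluster, and let $x_0$ be the preimage of $y_0$. Choose the atlas so that near $x_0$ only one $\chi_a$ is non-zero, with the chart $\kappa_a$ centered at $x_0$.

By Lemma \ref{perturb} we may restart the flow over this reference cluster at a time $s<t_0$ close to $t_0$. Let $\Phi^\xi,v^\xi,h^\xi$ belong to the background $\bar X(t)+t\xi$. By Theorem \ref{thmL} ii.),
\[
\Phi^\xi(t)(\Gamma_*)=\Gamma(s+t)\qquad\text{for all small }\xi .
\]
Let $x$ be the point that is mapped to $y_0$ for $\xi=0$ and $t=t_0-s$. Then $I(x)=I$, and $x$ is close to $x_0$ if $s$ is close to $t_0$.

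We have $\partial_\xi\Phi^\xi=t\,\Id+E\partial_\xi v^\xi$. By \eqref{E}, $D\kappa_a(x)Ew(x)\in Z^\perp$ for every $w$. Therefore the smooth map
\[
(\xi,t)\mapsto\big(\Phi^\xi(x,t),\,s+t\big),\qquad\xi\in D\kappa_a(x)^{-1}Z,
\]
is an immersion. It takes values in the space-time stratum of $I$, which is a $C^1$-manifold of the same dimension. So it is a smooth local parametrization of this stratum. In this parametrization the mean curvatures are $h^\xi_{ij}(x,t)/\gamma_{ij}$, which are smooth too. For $|I|=2$ this shows that the open faces are smooth.

Now let $|I|=3$. Near $y_0$, each face is the graph of a function $u$ over a domain whose boundary is smooth in space-time. We have just seen that $u$ and $H$ have smooth boundary values. A solution of a linear elliptic equation with $C^{l,\alpha}$-coefficients and right-hand side, which is continuous up to a smooth boundary portion and has smooth values there, is $C^{l+2,\alpha}$ up to that portion \cite[Lemma 6.18 and Theorem 6.19]{GT}. We apply this to the mean curvature equation and to $\Delta_\Gamma H=-V\in C^\alpha$. It gives in turn $u\in C^{3,\alpha}$, $H\in C^{2,\alpha}$ and $u\in C^{4,\alpha}$, locally uniformly in $t$. As $V$ is H\"older continuous in space-time, interpolation gives $u\in C^{4+\beta,1+\beta/4}$ for some $\beta>0$.

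After flattening the boundary, $u$ solves a scalar problem of the form
\begin{align*}
\partial_tu+a^{kl}a^{pq}\partial_{klpq}u&=F_1(x,t,\nabla u,\nabla^2u,\nabla^3u)&&\text{in the interior},\\
u=F_2(x,t),\qquad a^{kl}\partial_{kl}u&=F_3(x,t,\nabla u)&&\text{on the boundary}.
\end{align*}
The functions $F_1,F_2,F_3$ and the positive definite matrix $a^{kl}(x,t,\nabla u)$ are smooth in their arguments. These Navier conditions satisfy the complementing condition. For a linear problem of this type, a solution in $C^{4+\beta,1+\beta/4}$ is locally of parabolic H\"older order $l+4$ whenever the interior coefficients and data have order $l\notin\mathbb N$ and those of a boundary condition of order $j$ have order $l+4-j$, see \cite{So}. Each application gains one derivative. Hence $u$ is smooth up to the boundary.
\end{proof}

\end{document}
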